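# Diffusion orthogonal polynomials bounded by tangent developables: a proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orevkov classified the diffusion operators with orthogonal polynomial eigenfunctions on three-dimensional domains whose boundary contains a piece of a tangent developable. We give a simpler proof of the full classification, bounded and unbounded, with no machine computation. We describe a point by the parameters $t_1,\dots,t_n$ of the osculating planes through it. The cometric then has the form $a(t_i)\delta_{ij}+D(t_i,t_j)$, with $a$ and $D$ polynomials of low degree, and the classification follows from this formula.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a connected open set equal to the interior of its closure. Let $g=(g^{ij})$ be a positive definite cometric and $\rho$ a positive $C^1$ probability density on $\Omega$. Put
$$Lf=\rho^{-1}\sum\partial_i(g^{ij}\rho\,\partial_jf),\qquad \Gamma(f,h)=\sum g^{ij}\partial_if\,\partial_jh,\qquad \nabla f=g\,df .$$
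Bakry's problem asks when $L^2(\rho)$ has an orthogonal basis of polynomial eigenfunctions of $L$ compatible with the filtration by degree. Its strong form also requires $L$ to be symmetric on smooth compactly supported functions on $\mathbb R^3$, which is automatic for bounded $\Omega$. A *solution* means a solution of the strong form.

Bakry, Orevkov and Zani [1, Thm. 2.21] proved that $(\Omega,g,\rho)$ is a solution if and only if:

- **(A1)** the $g^{ij}$ are polynomials of degree at most 2;
- **(A2)** some squarefree polynomial $\Phi$ vanishes on $\partial\Omega$ and divides $\det g$ and $\nabla\Phi$;
- **(A3)** $\nabla\log\rho$ is an affine vector field;
- **(A4)** polynomials lie in $L^2(\rho)$ and are dense there.

In particular, $\Omega$ is a component of $\{\det g\ne0\}$. Dimension two is treated in [1], and for weighted degrees in [5]. In dimension three, Orevkov [4, Thms. 5.1 and 5.2] proved the theorem below. A *tangent developable* is the surface swept out by the tangent lines of an irreducible non-planar algebraic curve.

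We state the result in terms of $P(s)=\prod_{i=1}^n(s-t_i)$. In each row of Table 1, the equations fix $n-3$ coefficients of $P$, and the other three are coordinates on $\mathbb R^3$. The roots are real and distinct, except in (vi). There they are distinct points of the unit circle, $P=s^4+ws^3+ys^2+\bar ws+1$, and the coordinates are $\operatorname{Re}w,\operatorname{Im}w,y$. Write
$$G_{ij}=\Gamma(t_i,t_j),\qquad \Delta=\prod_{i<j}|t_i-t_j|^2,\qquad\sigma=\sum t_i .$$
Put $N=\sum t_i^2-\frac{\beta}{1+3\beta}\sigma^2$ if $n=3$, and $N=\sum t_i^2$ if $n>3$.

**Theorem.** *Up to affine transformations and positive constant factors in $g$ and $\rho$, the solutions whose boundary contains a two-dimensional piece of a tangent developable are exactly those of Table 1. The parameters satisfy $q,q',\lambda>0$ and $\beta>-1/3$, with $p>1/6$ if $n=3$ and $p>1/4$ if $n>3$. The first seven domains are bounded and the last three are unbounded.*

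**Table 1** (labels as in [4]).

| | $n$ | $\Omega$ | $G_{ij}$ | $\rho/\Delta^{p-1}$ | further conditions |
|---|---|---|---|---|---|
| (i₄) | 3 | $t_i>0,\ \sigma<1$ | $t_i\delta_{ij}-t_it_j$ | $(1-\sigma)^{q'-1}\prod t_i^{q-1}$ | $2p+q>1$ |
| (i₅) | 3 | $-1<t_i<1$ | $(1-t_i^2)\delta_{ij}$ | $\prod(1+t_i)^{q-1}(1-t_i)^{q'-1}$ | $2p+q>1,\ 2p+q'>1$ |
| (i₆) | 3 | $N<1$ | $\delta_{ij}+\beta-t_it_j$ | $(1-N)^{q-1}$ | |
| (iii₂) | 4 | $\sigma=1,\ t_i>0$ | $t_i\delta_{ij}-t_it_j$ | $\prod t_i^{q-1}$ | $2p+q>1$ |
| (iii₃) | 4 | $\sigma=0,\ N<1$ | $\delta_{ij}-\frac14-t_it_j$ | $(1-N)^{q-1}$ | |
| (v) | 5 | $\sigma=0,\ N=1$ | $\delta_{ij}-\frac15-t_it_j$ | $1$ | |
| (vi) | 4 | $\prod t_i=1$ | $(\frac14-\delta_{ij})t_it_j$ | $1$ | |
| (i₁) | 3 | no condition | $\delta_{ij}+\beta$ | $e^{-\lambda N}$ | |
| (i₃) | 3 | $t_i>0$ | $t_i\delta_{ij}$ | $e^{-\lambda\sigma}\prod t_i^{q-1}$ | $2p+q>1$ |
| (iii₁) | 4 | $\sigma=0$ | $\delta_{ij}-\frac14$ | $e^{-\lambda N}$ | |

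**What is new.** The theorem is Orevkov's; the proof is new. The only earlier proof I know is that of [4]. It lists eight types of curves and then proves twelve lemmas on local branches, each by solving a system of 29 to 58 linear equations. It continues with an elimination in a six-parameter family and an inspection of plotted discriminant curves. Here these steps are replaced by one identity (Lemma 2) and short arguments about the matrix $G$. We also prove the integrability conditions in all cases; in three of them the proof is omitted in [4].

Apart from the criterion (A1)–(A4), which is also the starting point of [4], we use only textbook facts. The use of the dual curve comes from [1, 4]. The generating function $\Gamma(P(s),P(t))$ is used in [1, 2] and [4, §6] to construct examples. We use it in the opposite direction, to classify them.

## 2. The cometric in terms of roots

Let $\Sigma=\{F=0\}$ be the tangent developable of a curve $C$, with $F$ irreducible. In §§2–3 we work over $\mathbb C$. We use only that $\deg g^{ij}\le2$, that $\det g\not\equiv0$, and that $g\,dF=0$ on $\Sigma$. Thus $F$ divides $\det g$, and $\deg\Sigma\le6$.

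Let $W$ be the space of affine functions on $\mathbb C^3$, and let $V=W^*$. Identify $\mathbb C^3$ with $\{P\in V:\langle1,P\rangle=1\}$, and its space of vectors with $V_0=\{P:\langle1,P\rangle=0\}$.

The tangent planes of $\Sigma$ are the osculating planes of $C$. They form a non-planar curve in $\mathbb P(W)$. Let $n$ be its degree and $X$ its normalization. Write it locally as $s\mapsto\ell_s\in W\setminus\{0\}$, and put
$$P(s)=\langle\ell_s,P\rangle .$$
This makes $V$ a four-dimensional space of sections, with no common zero, of a line bundle of degree $n$ on $X$.

For general $s$, the corresponding point $\gamma_s$ of $C$ is the point with a triple root at $s$. The tangent line there is $\Lambda_s=\{P(s)=P'(s)=0\}$, and the plane $\ell_s=0$ is tangent to $\Sigma$ along $\Lambda_s$. Hence
$$g\,d\ell_s=0\quad\text{on }\Lambda_s .\tag{1}$$
A general point of $\Sigma$ lies on only one $\Lambda_s$, since its tangent plane determines $s$.

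At $r\in X$, let $0<m_1<m_2<m_3$ be the vanishing orders of elements of $V$. Call $r$ *special* if $m_2>2$, that is, if $\ell_r,\ell_r',\ell_r''$ are dependent. There are finitely many special points.

The line through $P$ and $Q$ meets $\Lambda_s$ when $PQ'-P'Q$ vanishes at $s$. This Wronskian has $2n-\chi(X)$ zeros, of which $m_1-1$ are forced at each point. This gives Plücker's formula and, by taking $P,Q$ of orders $m_2,m_3$ at a point, an inequality:
$$\deg\Sigma=2n-\chi(X)-\sum_r(m_1(r)-1),\qquad \deg\Sigma\ge m_3+m_2-m_1 .\tag{2}$$
So $\deg\Sigma\ge4$, and $\deg\Sigma\ge5$ if there is a special point.

**Lemma 1.** *Let $s=0$ be special. Suppose that an operator $M=u(s)\partial_s+v(s)$ with meromorphic coefficients maps three elements of $V$, of orders $0,m_1,m_2$, into $V$. Then $u/s$ and $v$ are holomorphic at $0$.*

*Proof.* Otherwise the leading part of $M$ is $s^{-k}(u_0s\partial_s+v_0)\ne0$ with $k\ge1$. The element of order $0$ gives $v_0=0$. Hence $m_1-k$ and $m_2-k$ are orders of elements of $V$, which forces $m_1=k$ and $m_2=2k$. As the point is special, $k\ge2$. Then (2) gives $\deg\Sigma\ge3k+1\ge7$, a contradiction. ∎

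Put $K_P(s,t)=\Gamma(\ell_s,\ell_t)(P)$, homogenized to a quadratic form in $P\in V$. For $P\in\mathbb C^3$ this is the tensor $g(P)\in V_0\otimes V_0$, written as a function of $(s,t)$. For all $P\in V$ we have $K_P(\cdot,t)\in V_0$.

**Lemma 2.** *In local coordinates,*
$$K_P(s,t)=A\,P(s)P(t)+B(s,t)P(s)P'(t)+B(t,s)P'(s)P(t)+D\,P'(s)P'(t).\tag{3}$$
*Here $A(s,t)$ and $D(s,t)$ are symmetric and holomorphic. The function $B$ is holomorphic except for a polar part $a(t)/(s-t)$ on the diagonal, with $a$ holomorphic. If $r$ is special, then $D(r,\cdot)=0$ and $\ell_r$ is a constant function.*

*Proof.* By (1), the quadratic form $K(s,t)$ vanishes on $\Lambda_s$ and on $\Lambda_t$. For general $s,t$, the forms $\ell_s,\ell_s',\ell_t,\ell_t'$ are a basis of $W$, so $K(s,t)$ contains only the four mixed products. This gives (3), with unique meromorphic coefficients. They are holomorphic wherever the four products are independent.

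Let $s,t$ be non-special. The products are independent if $\Lambda_s\ne\Lambda_t$. This excludes only the diagonal and finitely many other pairs, and isolated points cannot be poles. Near the diagonal, replace the product $\ell_s\ell_t'$ by $(\ell_s\ell_t'-\ell_s'\ell_t)/(s-t)$. At $s=t$ the four forms become
$$\ell^2,\qquad \ell'^2-\ell\ell'',\qquad \ell\ell',\qquad \ell'^2,$$
which are independent. This proves the regularity away from special points.

Now let $r$ be special and $t$ general. The elements of order at least $m_2$ at $r$ form a two-dimensional space on which $P\mapsto(P(t),P'(t))$ is bijective. So any general value $(\xi,\eta)$ of this map is taken by elements of each of the orders $0,m_1,m_2$. By (3), the operator
$$\big(\xi B(t,s)+\eta D(s,t)\big)\partial_s+\xi A(s,t)+\eta B(s,t)$$
maps these elements into $V$. By Lemma 1, no coefficient has a pole along $s=r$, and $D(r,t)=B(t,r)=0$. This completes the proof of regularity.

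It also gives $K_P(r,t)=P(r)\,(MP)(t)$, where $M=B(r,t)\partial_t+A(r,t)$. This operator maps $V$ into $V$, so by Lemma 1 the value $(MP)(r)$ is a fixed multiple of $P(r)$. Thus $\ell_r$ divides $\nabla\ell_r$, and $\ell_r^2$ divides $\Gamma(\ell_r,\ell_r)$. If $\ell_r$ were non-constant, taking it as a coordinate would show that $\ell_r^2$ divides $\det g$. This is impossible because $\deg F\ge5$. ∎

For general $t$, let $V(-t)=\{P\in V:P(t)=0\}$. By (3),
$$M_t=D(s,t)\partial_s+B(s,t)\quad\text{maps } V(-t)\text{ into }V_0 .\tag{4}$$
By the uniqueness in (3), $M_t$ is a globally defined operator on the line bundle. Its symbol $D(s,t)\partial_s$ is a holomorphic vector field on $X$.

**Lemma 3.** *We have $X=\mathbb P^1$, so $V$ is a space of polynomials of degree at most $n$. The roots of a general $P\in\mathbb C^3$ satisfy*
$$G_{ij}=\Gamma(t_i,t_j)=a(t_i)\delta_{ij}+D(t_i,t_j),\qquad\operatorname{rank}G=3.\tag{5}$$
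*Here $D$ is a polynomial of degree at most 2 in each variable, and $a$ is a polynomial of degree at most 4.*

*Proof.* Suppose that $X$ has positive genus. If the symbol of $M_t$ is non-zero, then $X$ is elliptic and the symbol has no zeros, so there are no special points. Since $n\ge\dim V=4$, formula (2) gives $\deg\Sigma\ge8$, which is impossible.

If the symbol is zero, then $M_t$ is multiplication by a function with at most one simple pole, hence by a constant. The constant is $0$ because $V(-t)\ne V_0$. Then $g\,d\ell_t=0$ on the whole plane $\ell_t=0$ for general $t$, so $\det g\equiv0$. Thus $X=\mathbb P^1$.

Formula (5) follows from (3) and $dt_i=-d\ell_{t_i}/P'(t_i)$. The rank is 3 because the roots determine $P$ and $g$ is non-degenerate. The degree bounds hold because $D(s,t)\partial_s$ and, by (5), $a(t)\partial_t^{\otimes2}$ are holomorphic tensors on $\mathbb P^1$. ∎

If the symbol vanishes at $\infty$, then $D$ is affine in each variable. The operator $D\partial_s$ is then holomorphic at $\infty$, so for some function $b$,
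$$D=d_0+d_1(s+t)+d_2st,\qquad M_t=D\,\partial_s+\frac{a(t)}{s-t}+b(t).\tag{6}$$
In this case the matrix $(D(t_i,t_j))$ has rank at most 2, and (5) gives
$$a\not\equiv0,\qquad n\le5 .\tag{7}$$

**Lemma 4.** *(a) If $V_0$ has no element of order $0$ at $r$, or none of order $1$, then the symbol of $M_t$ vanishes at $r$.*

*(b) We have $g(\gamma_t)=\kappa(t)\,\dot\gamma_t\otimes\dot\gamma_t$, where $\kappa(t)=\frac13a(t)+D(t,t)$. The tensor $\kappa\,\partial_t^{\otimes2}$ vanishes at least doubly at every pole of $\gamma$.*

*Proof.* (a) By Lemma 2 we may assume that $r$ is non-special. For general $t$, the space $V(-t)$ contains elements of orders 1 and 2 at $r$. If $D(r,t)\ne0$, their images under $M_t$ have orders 0 and 1.

(b) Let $r$ be general and $P=\gamma_r=c(s-r)^3+\cdots$. By (3), $K_P$ vanishes doubly at $s=r$ and at $t=r$. Its lowest term is
$$c^2\big(3a(r)+9D(r,r)\big)(s-r)^2(t-r)^2 .$$
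The elements of $V_0$ with a double root at $r$ are the multiples of $\dot\gamma_r=-3c(s-r)^2+\cdots$. This proves the formula. Where $\gamma$ has a pole of order $k$, the tensor $g(\gamma)$ has a pole of order at most $2k$, while $\dot\gamma\otimes\dot\gamma$ has one of order $2k+2$. ∎

Note that a non-special point $r$ is a pole of $\gamma$ exactly when $V_0$ contains an element of order at least 3 at $r$, that is, when the Wronskian of $V_0$ vanishes at $r$.

## 3. Six normal forms

Call a point of $X$ *marked* if the orders of $V$ there are not $0,1,2,3$, or those of $V_0$ are not $0,1,2$.

**Proposition 5.** *In a suitable coordinate $s$, formulas (6) and (7) hold, and $\mathbb C^3$ is one of the following families of polynomials, with $c\ne0$.*

| | $P(s)$ | relations | finite marked points |
|---|---|---|---|
| (i) | $s^3+xs^2+ys+z$ | $\deg a\le2$ | none |
| (ii) | $xs^3+s^2+ys+z$ | $d_1=0,\ a=-3d_0$ | $0$ |
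| (iii) | $s^4+xs^2+ys+z$ | $a=-4(d_0+d_1t)$ | $0$ |
| (iv) | $s^4+xs^3+cs^2+ys+z$ | $d_1=0,\ a=-3d_0$ | $0,\ \pm\sqrt{c/6}$ |
| (v) | $s^5+cs^3+xs^2+ys+z$ | $d_1=0,\ a=-5d_0=2cd_2$ | $\pm\sqrt{-c/10}$ |
| (vi) | $s^4+xs^3+ys^2+zs+c$ | $d_0=d_1=0,\ a=-4d_2t^2$ | $0$, roots of $s^4=c$ |

*The point $\infty$ is always marked.*

*Proof.* **Suppose there is a special point.** Put it at $\infty$. By Lemma 2 we may take the points of $\mathbb C^3$ to be monic of degree $n$, and (6) and (7) hold. So $4\le m_3\le n\le5$.

If $n=4$, the degrees occurring in $V_0$ are $0,1,2$ or $0,1,3$. A translation of $s$ gives (iii) or (iv). In (iv) the point $0$ is non-special, because $\ell_0=z$ is non-constant. Hence $c\ne0$.

If $n=5$, then $D$ has rank 2 by (5). So $D(r,\cdot)\ne0$ for finite $r$, and $\infty$ is the only special point. Now (2) gives $9-m_1\le6$, so the orders at $\infty$ are $0,3,4,5$. A translation gives (v).

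**Suppose there is no special point.** By (2), $\deg\Sigma=2n-2$, so $n$ is 3 or 4.

*First let $\kappa\not\equiv0$.* By Lemma 4(b), $\gamma$ has at most two poles. Place them in $\{0,\infty\}$, so that the Wronskian of $V_0$ is a monomial. Choose a basis of $V_0$ with distinct orders $o_i$ at $0$ and distinct degrees $e_i$. The Wronskian has order $\sum o_i-3$ and degree $\sum e_i-3$. So $o_i=e_i$, and $V_0$ is spanned by monomials.

For $n=3$ this gives (i) or (ii), up to $s\mapsto1/s$.

For $n=4$, let $s^i,s^j$, with $i<j$, be the monomials missing from $V_0$. Since $0$ and $\infty$ are non-special, $j\ge3$ and $i\le1$. The pair $(0,4)$ gives (vi), with $c\ne0$ because $V$ has no common zero. Otherwise we may assume $i=1$, using $s\mapsto1/s$. Lemma 4(a) at $0$ and $\infty$ gives $D=d_2st$. The coefficient of $s$ in $M_t(s^2-t^2)\in V_0$ is then $a(t)$. So $a\equiv0$, contrary to (7).

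*Now let $\kappa\equiv0$,* so that $g$ vanishes on $C$.

If $n=4$, then $F$ is a constant multiple of $\det g$, so it vanishes to order at least 3 along $C$. But $F$ divides the discriminant of $P$. For general $t$ and $Q\in V_0$, the triple root of $\gamma_t+\epsilon Q$ splits at the scale $\epsilon^{1/3}$, so the discriminant has order 2 in $\epsilon$. This is a contradiction.

If $n=3$, then $\kappa=0$ says that $M_t(s-t)^3\in V_0$ has a triple root at $t$. It is therefore zero, so $M_t=D\cdot(\partial_s-\frac3{s-t})$. Applying this to $s-t$ and $(s-t)^2$ shows that $f=D(\cdot,t)$ satisfies $f,sf\in V_0$. Write $V_0=\ker\varphi$ and $\varphi_k=\varphi(s^k)$. The coefficients of $f$ lie in the kernel of
$$\begin{pmatrix}\varphi_0&\varphi_1&\varphi_2\\ \varphi_1&\varphi_2&\varphi_3\end{pmatrix}.$$
If this matrix had rank 2, symmetry would give $D=f_0(s)f_0(t)$. Then $G_{ij}=f_0(t_i)f_0(t_j)(1-3\delta_{ij})$ would be singular. So the rank is 1, which means that $\varphi$ is a multiple of evaluation at a point of $\mathbb P^1$. Moving that point to $\infty$ gives (i).

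**The relations.** In all six cases Lemma 4(a) applies at $\infty$, so (6) and (7) hold.

- In (i), $\infty$ is a pole of $\gamma$. So $\deg\kappa\le2$, and hence $\deg a\le2$.
- In (ii) and (iv), the coefficient of $s^2$ in $M_t(s^3-t^3)\in V_0$ gives $a=-3(d_0+d_1t)$. Then $\kappa=d_1t+d_2t^2$. Since $0$ is a pole of $\gamma$, we get $d_1=0$.
- In (iii) and (v), $\sum t_j=0$ gives $\sum_jG_{ij}=0$, that is, $a=-n(d_0+d_1t)$.
- In (v), $\sum t_j^2=-2c$ also gives $\sum_jG_{ij}t_j=0$, that is, $ta(t)=2c(d_1+d_2t)$. So $d_1=0$, $a=2cd_2$ and $c\ne0$.
- In (vi), Lemma 4(a) at $0$ gives $D=d_2st$. The equation $\prod t_j=c$ gives $\sum_jG_{ij}/t_j=0$, that is, $a=-4d_2t^2$.

The marked points are read off from the Wronskians of $V$ and $V_0$. ∎

Outside case (ii), $\Sigma$ is the zero set of the discriminant of $P$. The discriminant vanishes simply where there is a single double root, so we may take it as $F$.

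## 4. Constraints on real solutions

Now let $(\Omega,g,\rho)$ be a solution as in the Theorem.

**Reality.** Complex conjugation acts on $X$, has fixed points, and preserves the orders of $V$ and $V_0$.

In (i)–(v) it fixes $\infty$, the only point where $V_0$ lacks order 0 or 1. In (ii)–(v) it also fixes $0$, the barycentre of the finite marked points. After a change of $s$ preserving the normal form, it is $s\mapsto\bar s$. Then $x,y,z$ are real coordinates, and $c,a,D$ are real.

In (vi) it preserves $\{0,\infty\}$, so after rescaling it is $s\mapsto\bar s$ or $s\mapsto1/\bar s$. In the second case $|c|=1$, and a rotation gives $c=1$.

**Densities.** Let $\mathcal H$ be the space of real closed rational 1-forms $\omega$ such that $\omega$ has no pole along $\Sigma$ and $g\omega$ is an affine vector field. By (A2), $dQ/Q\in\mathcal H$ for every real irreducible factor $Q$ of $\Phi$ other than $F$.

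By (A3), the closed form $d\log\rho$ is rational with denominator $\det g$. Since $\deg F\ge4$, its pole along $\Sigma$ is at most simple. A closed form with a simple pole has constant residue, which we call $p-1$. Thus
$$\rho=|F|^{p-1}e^h,\qquad dh\in\mathcal H .\tag{8}$$

For $\omega\in\mathcal H$, the field $Z=g\omega$ is tangent to $\Sigma$, because $ZF=\omega(\nabla F)$. Its flow consists of affine maps that permute the tangent planes of $\Sigma$. So the flow acts on $X$ and fixes the marked points. Put
$$T=\sum\partial_{t_i},\qquad E=\sum t_i\partial_{t_i}.$$
Then $\omega\mapsto g\omega$ embeds $\mathcal H$ in $\langle T,E\rangle$ in case (i), and in $\langle E\rangle$ in cases (ii) and (iii). In cases (iv)–(vi), $\mathcal H=0$. Write $\nabla h=\zeta_0T+\zeta_1E$.

We shall use three necessary conditions.

**(M) Moments.** No open part of $\Omega$ can be swept out by curves $P_\tau$, $\tau\ge1$, along which $|P_\tau|$ grows like a positive power of $\tau$ and the density of the measure is bounded below by a power of $\tau$. Otherwise some moment would be infinite, by Fubini's theorem. This applies to translations and scalings of roots when $\rho$ is a product of powers of polynomials.

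In particular, $\mathcal H\ne0$ in cases (i) and (iii). Otherwise $\rho=|F|^{p-1}$, and $\Omega$ is a component of $\{F\ne0\}$, hence invariant under dilation of the roots.

**(S) Spectrum.** *Let $a_2$ be the coefficient of $t^2$ in $a$. In cases (i)–(v), $a_2+3d_2\le0$. If $a_2=d_2=0$, then $\zeta_1<0$.*

To prove this, give $x,y,z$ their degrees as functions of the roots. In the five cases these weights are
$$(1,2,3),\quad(-1,1,2),\quad(2,3,4),\quad(1,3,4),\quad(3,4,5).$$
The largest is the weight $w$ of $z$. By (5), the weight of $g^{ij}$ is at most the sum of the weights of $x_i$ and $x_j$. The terms of that weight come from $a_2t_i^2\delta_{ij}+d_2t_it_j$. By (8),
$$Lx_i=\sum_j\partial_jg^{ij}+(p-1)\Gamma(x_i,F)/F+(\zeta_0T+\zeta_1E)x_i .$$
So $L$ does not increase weights.

It follows that the monomials of degree at most $k$ other than $z^k$ span an $L$-invariant hyperplane in the polynomials of degree at most $k$. Its orthogonal complement is spanned by a non-constant eigenfunction $f$. The eigenvalue is the coefficient of $z^k$ in $Lz^k$, namely
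$$w^2\big(\tfrac13a_2+d_2\big)k(k-1)+\alpha k,$$
where $\alpha$ is the coefficient of $z$ in $Lz$. It is negative for all $k\ge1$, because $\int fLf\,\rho=-\int\Gamma(f,f)\rho$. If $a_2=d_2=0$, then $\alpha=w\zeta_1$. This proves (S).

**(R) Real roots.** At a general point of $\Omega$, consider the real covectors $\sum\eta_i\,dt_i$, where $\eta_j=\bar\eta_i$ whenever $t_j=\bar t_i$. For them $\sum G_{ij}\eta_i\eta_j\ge0$, strictly if $n=3$ and $\eta\ne0$.

*All roots are real and satisfy $a(t_i)>0$ in either of two situations:*

- $\sum a(t_i)\eta_i^2\ge0$ *for all such $\eta$;*
- *$a$ is constant, and $a\sum\eta_i^2\ge0$ for all such $\eta$ with $\sum\eta_i=0$.*

For the first, a conjugate pair of roots would contribute signature $(1,1)$. For the second, with $k$ conjugate pairs the form $\sum\eta_i^2$ has signature $(n-1-k,k)$ on that hyperplane, and $n-1-k>0$.

Suppose we have shown that $G$ is as in a row of Table 1 and that the roots are real (on the circle in (vi)). Then $\Omega$ is determined. Indeed, by Cauchy–Schwarz, the inequalities in that row say exactly where $g$ is positive definite among such polynomials with distinct roots. That set is connected, since the ordered roots range over a convex set, a spherical chamber, or, in (vi), the alcove
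$$t_j=e^{\sqrt{-1}\,\theta_j},\qquad \theta_1<\dots<\theta_4<\theta_1+2\pi,\qquad\sum\theta_j=0 .$$

To identify $\mathcal H$ we use the following immediate formulas, where $\varepsilon\in\{0,1\}$:
$$\begin{array}{ll}
G_{ij}=t_i\delta_{ij}-\varepsilon t_it_j:&\nabla\log\prod t_i=T-n\varepsilon E,\quad\nabla\sigma=(1-\varepsilon\sigma)E;\\[2pt]
G_{ij}=(1-t_i^2)\delta_{ij}:&\nabla\log\prod(1\pm t_i)=\pm T-E;\\[2pt]
G_{ij}=\delta_{ij}+\beta-\varepsilon t_it_j:&\nabla N=2(1-\varepsilon N)E .
\end{array}\tag{9}$$
The last line includes the case $n=4$, $\beta=-\frac14$, $\sigma=0$.

## 5. Every solution is in Table 1

We freely rescale $g$ and make real affine changes of $s$. The ranges of $p,q,q'$ are found in §6.

**Cases (ii) and (iv).** Here $G_{ij}=a(\delta_{ij}-\frac13)+d_2t_it_j$. By (S), $d_2\le0$, so $a>0$ by (R). For $\eta=(1,\dots,1)$ we get $\sum G_{ij}\le a(n-n^2/3)$. The right side is zero for $n=3$ and negative for $n=4$. Both contradict positivity.

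**Case (v).** By (S) and (7), $d_2<0$. By (R), the roots are real and $a>0$. Scaling gives row (v), and $\mathcal H=0$ gives its density.

**Case (vi).** Put $\theta_j=\log t_j$ if conjugation is $s\mapsto\bar s$, and $\theta_j=-\sqrt{-1}\log t_j$ if it is $s\mapsto1/\bar s$. Then $\Gamma(\theta_i,\theta_j)$ is a constant multiple of $\delta_{ij}-\frac14$. The argument of (R), applied to the $d\theta_j$, shows that the constant is positive and that conjugation fixes every root.

For $s\mapsto1/\bar s$ this is row (vi). For $s\mapsto\bar s$, multiply a root of largest modulus by $\tau\ge1$ and divide one of smallest modulus by $\tau$. Since $\mathcal H=0$, this stays in $\Omega$ and contradicts (M).

**Case (iii).** By (M), $\mathcal H$ is spanned by $g^{-1}E$. By (S), $d_2\le0$.

If $d_1=0$, then $a$ is constant. By (R), the roots are real and $a>0$. Scaling gives $G_{ij}=\delta_{ij}-\frac14-\varepsilon t_it_j$. By (9) we obtain (iii₃) or (iii₁), with $\lambda>0$ by (S).

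If $d_1\ne0$, let $r$ be the root of $a$. From $dP(r)=P(r)\sum dt_j/(t_j-r)$ and (5),
$$\nabla P(r)=\big(4d_2P(r)-(d_1+d_2r)P'(r)\big)E .$$
The form $g^{-1}E$ is closed, and $dP(r)$ and $dP'(r)$ are independent. Hence $d_1+d_2r=0$. So $r\ne0$, and we may take $d_2=-1$. Then $D=-(s-r)(t-r)$ and $a=-4r(t-r)$. In the coordinate $(r-s)/(4r)$ we get $\sigma=1$ and $G_{ij}=t_i\delta_{ij}-t_it_j$. By (R) and (9), this is (iii₂).

**Case (i).** Let $\omega=\sum\omega_i\,dt_i\in\mathcal H$, with $g\omega=c_0T+c_1E$. Define a polynomial $v(s)=v_0+v_1s$, whose coefficients are functions of $P$, by
$$v(s)+\sum_jD(s,t_j)\,\omega_j=c_0+c_1s .\tag{10}$$
By (5), $\omega_i=v(t_i)/a(t_i)$. Thus $\omega=v_0\phi_0+v_1\phi_1$, where the forms $\phi_k=\sum t_i^k\,dt_i/a(t_i)$ are closed and independent.

**Lemma 6.** *In case (i), $D(\cdot,r)=0$ for every root $r$ of $a$.*

*Proof.* The field $Y=\sum a(t_i)P'(t_i)^{-1}\partial_{t_i}$ is killed by $\phi_0$ and $\phi_1$. Contracting $d\omega=0$ with $Y$ gives $Yv_0=Yv_1=0$. Apply $Y$ to (10), and put $f(t)=D(s,t)v(t)$, which has degree at most 2. The residue theorem gives
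$$0=\sum_j\frac{(f'-fa'/a)(t_j)}{P'(t_j)}=\sum_{a(r)=0}D(s,r)\frac{v(r)}{P(r)},\tag{11}$$
where the roots of $a$ are counted with multiplicity.

Suppose the lemma fails. Then all $\omega\in\mathcal H$ are pointwise multiples of one constant covector $d\ell$, as follows.

- If $a$ has a single root $r$, then (11) gives $v(r)=0$. So $\omega$ is a multiple of $d\sigma$ if $r$ is simple, and of $dP(r)$ if $r$ is double.
- If $a$ has two distinct roots, partial fractions give $\omega=\sum_r\frac{v(r)}{P(r)}\frac{dP(r)}{a'(r)}$, and (11) fixes the ratio of the two coefficients.

Since $T$ and $E$ are independent at general points, $\dim\mathcal H=1$. Write a generator as $d\ell/m$, with $\ell$ real affine and $m$ rational, and let $Z$ be the corresponding field. Then $\nabla\ell=mZ$.

After a translation of $s$, the field $Z$ is a multiple of $T=-(3,2x,y)$ or of $E=(x,2y,3z)$. Its components are coprime, so $m$ is a polynomial of degree at most 1. Closedness gives $dm\wedge d\ell=0$. We may therefore assume that $m=1$ or $m=\ell$.

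The set $\{F\ne0\}$ has two components, with three real roots and with one. Let $U$ be the one containing $\Omega$. Its closure contains all real tangent lines of $C$. Hence *every non-constant affine function changes sign on $U$.*

If $m=1$, then $\Phi$ has no factor but $F$, so $\Omega=U$. The affine function $Z\ell=\Gamma(\ell,\ell)$ is positive on $U$, hence constant. So $Z$ has no zero and is a multiple of $T$. Along each complete orbit of $T$, the density (8) is an exponential function of time. It is not integrable.

If $m=\ell$, then $\Omega$ is a component of $\{\ell F\ne0\}$, and $\rho$ is a product of powers of $|F|$ and $|\ell|$. The forward flow of $Z=\nabla\log|\ell|$ increases $|\ell|$, so it preserves $\Omega$. By (M), $Z$ is a negative multiple of $E$. The flow thus contracts to the origin, and $\ell\ne0$ there.

Any path in $U$ is eventually carried by the flow into $\{\ell\ne0\}$. Hence every point of $U$ eventually flows into $\Omega$. On $\Omega$ the function $E\ell$ has constant sign, since $\ell\,Z\ell=\Gamma(\ell,\ell)>0$. So the term of lowest weight in $E\ell$, a non-zero multiple of $x$, $y$ or $z$, does not change sign on $U$. This is a contradiction. ∎

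Four possibilities remain.

1. *The polynomial $a$ has two distinct roots.* Then $D=0$ by Lemma 6, and $a_2<0$ by (S). By (R), the $t_i$ are real and $a(t_i)>0$. So we may take $a=1-t^2$, and (9) gives (i₅).

2. *It has a double root,* say $0$. Then $D=d_2st$, and $\Gamma(z,z)=3(a_2+3d_2)z^2\le0$ by (S). This is impossible.

3. *It has degree one.* By Lemma 6 and (S), we may take $G_{ij}=t_i\delta_{ij}-\varepsilon t_it_j$. By (R) and (9) we obtain (i₄) or (i₃), with $\lambda>0$ by (S).

4. *It is constant.* By (S) and (R), the roots are real and we may take $a=1$ and $d_2\in\{0,-1\}$. Put $\mu=\frac12\sum t_i^2$, so that $\phi_0=d\sigma$ and $\phi_1=d\mu$. Then $h$ is locally a function of $\sigma$ and $\mu$. On such functions $T=3\partial_\sigma+\sigma\partial_\mu$ and $E=\sigma\partial_\sigma+2\mu\partial_\mu$. Equation (10) says that $Y_kh=\zeta_k$, where
$$Y_0=\partial_\sigma+d_0T+d_1E,\qquad Y_1=\partial_\mu+d_1T+d_2E .$$
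Since $[Y_1,Y_0]=d_1Y_1-d_2Y_0$, we get $d_1\zeta_1=d_2\zeta_0$.

   If $d_2=-1$, translate $s$ so that $d_1=0$; then $\zeta_0=0$. If $d_2=0$, then $\zeta_1<0$ by (S), so $d_1=0$, and a translation makes $\zeta_0=0$. In both cases positivity gives $\beta=d_0>-\frac13$. By (9) we obtain (i₆), or (i₁) with $\lambda>0$.

## 6. Every row of Table 1 is a solution

**Conditions (A1)–(A3).** Let $e_k$ be the elementary symmetric functions of the roots. In each row,
$$\Gamma(e_k,e_l)=\sum G_{ij}\,\partial_{t_i}e_k\,\partial_{t_j}e_l$$
is symmetric and has degree at most 2 in each $t_i$. It is therefore a polynomial of degree at most 2 in $e_1,\dots,e_n$. The matrix $G$ kills the differentials of the fixed coefficients, so it defines a cometric on $\mathbb R^3$ satisfying (A1). Positivity on $\Omega$ was noted in §4.

The field $\nabla e_k$ is a symmetric polynomial vector field in the roots. It sends $\prod_{i<j}(t_i-t_j)$ to an antisymmetric polynomial, hence to a multiple of itself. So $F$ divides $\nabla F$. Let $\Phi$ be the product of $F$ and the polynomials raised to the powers $q-1$ and $q'-1$ in the table. By (9), $\Phi$ divides $\nabla\Phi$, and hence divides $\det g$. This is (A2), and (9) also gives (A3).

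The closed region of ordered roots is a topological manifold with boundary and maps homeomorphically onto $\overline\Omega$. So $\Omega$ is the interior of its closure. The face $t_1=t_2$ is a piece of the tangent developable $\Sigma$.

**Integrability.** The Jacobian of $(e_1,\dots,e_n)$ is the Vandermonde determinant. So, with respect to Euclidean measure on the manifold of roots, the measure has density proportional to $\prod_{i<j}|t_i-t_j|^{2p-1}$ times the factor in the table.

Near a point of the closed region, group equal roots into clusters. Take as local coordinates the differences within clusters and the boundary functions that vanish there, completed as needed. Up to a smooth positive factor, the density is then a product of homogeneous functions of separate groups of variables.

A positive homogeneous function of degree $\delta$ in $k$ variables, locally integrable away from $0$, is integrable near $0$ exactly when $\delta+k>0$. By induction on the size of the clusters, the following conditions are therefore necessary and sufficient. They are the familiar ones for Selberg's integral [3].

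- A cluster of $k\ge2$ roots requires $(2p-1)\binom k2+k-1>0$, that is, $p>\frac12-\frac1k$. The largest $k$ that occurs is 3 if $n=3$, and 4 otherwise.
- A cluster of $k$ roots at an endpoint ($0$ or $\pm1$) with exponent $q-1$ requires $q+(k-1)(p-\frac12)>0$. The sizes that occur are $k=1,2,3$, which gives $q>0$ and $2p+q>1$. The same holds for $q'$ in (i₅).
- The exponent of $1-\sigma$ or $1-N$ must exceed $-1$.

These are exactly the conditions of the Theorem.

**Condition (A4).** For bounded $\Omega$ this follows from the Weierstrass theorem. In the unbounded rows, the density in the variables $t_i$ is a homogeneous function times $e^{-\lambda N}$ or $e^{-\lambda\sigma}$. So the symmetrized measure has an exponential moment, and polynomials in the $t_i$ are dense in its $L^2$ space. Averaging over permutations gives (A4). The Theorem is proved. ∎

**Comparison with the notation of [4].** Write $u^3+3xu^2+3yu+z=\prod(u+t_i)$. The matrix with parameters $\mathsf a,\dots,\mathsf f$ in [4, Lemma 4.3] is (5) with
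$$a(t)=3\big(\mathsf a+(\mathsf d-\mathsf c)t+\mathsf ft^2\big),\qquad D=\mathsf b-\mathsf a+\mathsf c(s+t)+(\mathsf e-\mathsf f)st .$$
The parameter $\alpha$ of [4] satisfies $1+3\beta=1/(2\alpha)$. In terms of the roots of $u^4-6xu^2-4yu-z$, the matrix of [4, Lemma 4.5] is our case (iii) with $a(t)=12(\mathsf a+\mathsf bt)$ and $d_2=\mathsf c$. In (v) and (vi) the discriminants agree up to scaling, and Proposition 5 shows that they determine $g$ up to a factor.

In [4] each bounded $\Omega$ is described as the only bounded component of $\{\det g\ne0\}$. This too can be seen from the roots. In these rows $\deg\Phi=6$, so $\det g$ is a constant multiple of $\Phi$. Any point of $\{\Phi\ne0\}$ outside $\Omega$ can be moved to infinity within $\{\Phi\ne0\}$:

- If $N>1$ in (i₆) or (iii₃), or $\sigma\notin(0,1)$ in (i₄), dilate the roots.
- Otherwise, if there are non-real roots, move an outermost conjugate pair vertically outwards. In (v), also dilate the real parts to keep $N=1$. In (vi), move an outermost pair $t,1/\bar t$ radially.
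- If all roots are real, move the two extreme ones apart at equal speed in (i₄) and (iii₂). In (i₅), send an extreme root lying outside $[-1,1]$ to infinity.

The same moves apply to the sections $\sigma=1$ in (i₃) and $N=1$ in (iii₁), whose boundedness is used in [4] to single out $\Omega$.

## 7. Cones

The remaining theorem of [4], its Theorem 7.1, also has a short proof.

**Proposition 7.** *If the boundary of a solution contains a two-dimensional piece of a cone $\{F=0\}$, with $F$ irreducible and homogeneous, then $\deg F\le2$.*

*Proof.* Suppose $\deg F\ge3$. Each homogeneous part $g_0,g_1,g_2$ of $g$ satisfies $g_k\,dF=0$ on the cone. No non-zero constant field is tangent to the cone, since $F$ would then be a binary form. So $g_0=0$.

The linear fields tangent to the cone, taken modulo the Euler field, act faithfully on the normalization of the plane curve $F=0$. They fix the zeros of the Wronskian of the three coordinates. If they formed a space of dimension at least 2, the curve would be rational with at most one such zero, which we put at $\infty$. The coordinates would then span $\langle1,s,s^2\rangle$, and the curve would be a conic. So the linear tangent fields, including the Euler field, form a space of dimension at most 2.

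Hence $g_1\,d\ell=0$ for some linear form $\ell\ne0$. By symmetry, every column of $g_1$ kills $\ell$, whereas the Euler field does not. So the columns span a space of fields of dimension at most 1. Thus $g_1$ is a linear form times the square of a constant field, and tangency forces $g_1=0$.

So $g$ is homogeneous of degree 2, and $\Omega$ is a cone. By (A3), $d\log\rho=O(1/|x|)$ at infinity along each ray of $\Omega$. Hence $\rho$ is bounded below by a power of $|x|$ there, contrary to (M). ∎
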